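# Charged Particle System in Non-Uniform Magnetic and Electric Fields: Local Galilean Transformation and a Sharp Law for the Hall Drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single Galilean boost removes a perpendicular electric field only if the fields are uniform and static. Using a local boost, we prove a Hall drift law for interacting quantum particles with arbitrary masses and charges, in slowly varying perpendicular fields that need not be weak. If no subsystem is neutral, every particle follows the drift up to an error of order $t^{1/3}$ for Coulomb forces. The exponent is optimal, and one neutral subsystem raises the error to order $t$. The charge density follows the drift in all cases.

## I. INTRODUCTION

The Hall drift is remarkable for its indifference to interparticle forces. Kim and Lee [1] traced this to Galilean invariance: an $N$-body system in uniform, static, perpendicular fields is the boosted image of the same system in the magnetic field alone. Their map leaves two questions open. The first is what survives when the fields vary, so that no such boost exists. The second, which arises even for uniform fields, is how closely the individual particles follow the drift.

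Later exact maps allow a time-dependent electric field, but they need uniform fields and the common charge-to-mass ratio of Kohn's theorem [2]. For constant fields, Gérard and Łaba [3] proved asymptotic completeness for systems with no neutral proper subsystem, and Skibsted [4] included an electric field. That theory describes the limit $t\to\infty$ of each fixed state. For varying fields, rigorous quantum drift equations are known for one particle [5] and in mean-field regimes [6].

Here we answer both questions for the full $N$-body Schrödinger equation. Let $1/\epsilon$ be the length and time scale of the fields, and let the pair potentials decay like $r^{-\sigma}$. Up to times of order $1/\epsilon$, and for all times if the fields are constant, we prove the following.

1. If no subsystem is neutral, each particle stays on its drifting field line up to an error $O(t^{1/(2+\sigma)})$, uniformly over states of bounded energy. Coulomb singularities are allowed.
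2. For arbitrary charges, the charge density follows the drift up to an error $O(t^{1/2})$. For a class of repulsive forces this holds uniformly in $N$.
3. The exponent in 1 is optimal for every $\sigma$. For Coulomb systems the condition on subsystems is also necessary.

The closest result known to us is classical. For planar point vortices with velocity kernel $r^{-1-\sigma}$ and no neutral cluster, Donati and Godard-Cadillac [7] proved Hölder continuity with this same exponent. They follow clusters along a trajectory of a first-order equation, which cannot be done for a wave function. We construct nearly conserved operators instead. The use of centers of charge of clusters comes from Refs. 3 and 7, and the idea of one smooth function adapted to all clusterings is due to Graf [8]. Our comoving energy is a modulated energy in the sense of Ref. 9.

Section II introduces the local boost and states the drift law, which is proved in Section III. Section IV applies it to Coulomb systems and gives the matching lower bounds. Section V is a summary, and the Appendix contains a geometric construction.

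## II. LOCAL GALILEAN BOOST IN SLOWLY VARYING FIELDS

We put $\hbar=c=1$ and consider $N$ particles with masses $m_j>0$ and charges $q_j\neq0$, moving in space or in the $xy$-plane. The external fields obey the homogeneous Maxwell equations and
$$\mathbf E=-\mathbf u\times\mathbf B,\qquad |\mathbf B|\ge B_0>0. \tag{2.1}$$
The first condition says only that $\mathbf E\cdot\mathbf B=0$, since one may take $\mathbf u=\mathbf E\times\mathbf B/B^2$. In the plane, $\mathbf B$ is normal and $\mathbf u$ is tangential.

Fix $T>0$, let $0\le\epsilon\le1$, and consider times with $t\ge0$ and $\epsilon t\le T$. Call a smooth function *slow* if its space-time derivatives of order $l$ are bounded by $C_l\epsilon^l$ for every $l\ge0$. We assume that $\mathbf B$ and $\mathbf u$ are slow. The setting of Ref. 1 is $\epsilon=0$. Below, $C$ and $c$ are positive constants independent of $\epsilon$, $t$ and the state.

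A *label* is an $\mathbb R^d$-valued function $\ell(\mathbf r,t)$ with slow gradient such that
$$(\partial_t+\mathbf u\cdot\nabla)\ell=0,\qquad \mathbf B\cdot\nabla\ell=0. \tag{2.2}$$
It marks the drifting field lines. For constant fields, $\ell=(\mathbf r-\mathbf ut)_\perp$ is the Galilean transformation itself. In the plane, the inverse of the flow of $\mathbf u$ is always a label. In space, Faraday's law shows that a first integral of $\mathbf B(\cdot,0)$ with slow gradient gives a label when carried by this flow [10].

Classically, the local boost replaces each velocity by $\mathbf w_j=\mathbf v_j-\mathbf u(\mathbf r_j,t)$. With $\dot{\mathbf u}=(\partial_t+\mathbf u\cdot\nabla)\mathbf u$, Newton's equation becomes
$$m_j\dot{\mathbf w}_j=q_j\mathbf w_j\times\mathbf B-\nabla_jV-m_j(\dot{\mathbf u}+\mathbf w_j\cdot\nabla\mathbf u). \tag{2.3}$$
The electric field has disappeared, at the price of an inertial force of order $\epsilon$.

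For the quantum problem, choose the gauge $\mathbf E=-\partial_t\mathbf A$ and set
$$H=\sum_j\tfrac12m_j\mathbf v_j^2+V,\qquad m_j\mathbf v_j=\mathbf p_j-q_j\mathbf A(\mathbf r_j,t),\qquad V=\sum_{j<k}V_{jk}(\mathbf r_j-\mathbf r_k). \tag{2.4}$$
We allow either of two classes of real potentials.

- **(C)** In space, with $0<\sigma\le1$: $V_{jk}$ is $C^1$ away from the origin, and $|V_{jk}|+r|\nabla V_{jk}|\le C(r^{-1}+r^{-\sigma})$.
- **(S)** In space or in the plane, with $\sigma>0$: $V_{jk}$ is smooth and bounded, and $|\nabla^lV_{jk}|\le C_l(1+r)^{-1-\sigma}$ for $l\ge1$.

Put $n=\lceil1+\sigma\rceil$ and $p=\lceil(2+\sigma)/4\rceil$, so that $n+1\le4p$. In class (C), $n=2$ and $p=1$. Define
$$K=\sum_j\tfrac12m_j\mathbf w_j^2+V+c_0,\qquad \Theta=\sum_{j<k}r_{jk}|\nabla V_{jk}|, \tag{2.5}$$
where $r_{jk}=|\mathbf r_j-\mathbf r_k|$ and the constant $c_0$ makes $K\ge1$. The operator $K$ is the energy seen in the local drifting frames.

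Let $\Psi_t$ be a normalized solution of the Schrödinger equation. Write $a_j=\ell(\mathbf r_j,t)$ and $a=(a_1,\dots,a_N)$. We measure the departure from the drift by
$$\Delta(t)=\sup_f\big|\langle f(a)\rangle_t-\langle f(a)\rangle_0\big|, \tag{2.6}$$
where $f$ runs over bounded functions with Lipschitz constant 1. By Kantorovich duality [11], $\Delta(t)$ is the least mean distance through which the labels must be moved to turn their initial joint distribution into the one at time $t$. A *neutral subsystem* is a nonempty set of particles, possibly all of them, with zero total charge.

**Theorem 1.** *If there is no neutral subsystem, then*
$$\Delta(t)\le C(1+t)^{1/(2+\sigma)}\,\|K(0)^p\Psi_0\|^2. \tag{2.7}$$

For Coulomb forces, a particle that drifts a distance of order $1/\epsilon$ therefore strays only by order $\epsilon^{-1/3}$.

**Theorem 2.** *Let the charges be arbitrary, and suppose that, as quadratic forms,*
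$$N+\sum_j\mathbf w_j^2+\Theta\le C_0K. \tag{2.8}$$
*Then, for $\Psi_0$ in the domain of $K(0)$ and every bounded $g$ with Lipschitz constant 1,*
$$\Big|\sum_jq_j\big[\langle g(a_j)\rangle_t-\langle g(a_j)\rangle_0\big]\Big|\le C(1+t)^{1/2}\langle K\rangle_0. \tag{2.9}$$
*Here $C$ depends only on $C_0$, $T$, the bounds on the fields and label, and upper and lower bounds on $m_j$ and $|q_j|$.*

For fixed $N$, (2.8) always holds. If $V_{jk}\ge0$ and $r|\nabla V_{jk}|\le CV_{jk}$, it holds with $c_0=N$ and with $C_0$ independent of $N$. Both theorems apply in particular to bosonic and fermionic states.

We begin with the control of $K$. Let $\|\psi\|_l$ be the sum of the norms $\|w\cdots w\psi\|$ over all products of at most $l$ components of the $\mathbf w_j$. Let $\mathcal H^l$ be the completion of $C_c^\infty$ in this norm; as a set it does not depend on $t$. The commutators
$$[w_{j\alpha},w_{j\beta}]=i m_j^{-2}e_{\alpha\beta\gamma}(q_j\mathbf B+m_j\nabla\times\mathbf u)_\gamma \tag{2.10}$$
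are slow functions, and in space the magnetic Hardy inequality gives $\|r_{jk}^{-1}\psi\|\le C\|\psi\|_1$. Standard elliptic estimates then show that $K^p$ is self-adjoint on $\mathcal H^{2p}$, with $\|K^p\psi\|$ uniformly equivalent to $\|\psi\|_{2p}$. In class (S) this holds for every power of $K$.

Since $H(t)$ is smooth in $t$ on the fixed domain $\mathcal H^2$, it has a unitary propagator $U(t)$ preserving that domain [12]. The identities below are obtained as forms on $C_c^\infty$ and extended by continuity.

Write $O_l(\delta)$ for a sum of terms $g\,w\cdots w$ with at most $l$ factors $w$, where $g$ and each of its derivatives are $O(\delta)$. Moving half of the factors to each side gives
$$|\langle\psi,O_l(\delta)\psi\rangle|\le C\delta\|\psi\|_{2p}^2\qquad(l\le4p). \tag{2.11}$$
Let $X\circ Y=\frac12(XY+YX)$. For functions $f,g$ and operators $X,Y,Z$,
$$f\circ(g\circ w)=(fg)\circ w,\qquad X\circ(Y\circ Z)-Y\circ(X\circ Z)=\tfrac14[[X,Y],Z]. \tag{2.12}$$

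Let $D=\partial_t+i[H,\cdot\,]$ be the Heisenberg derivative, and put $\mathbf u_j=\mathbf u(\mathbf r_j,t)$. On functions of the positions,
$$Dg=\partial_tg+\sum_j(\mathbf u_j\cdot\nabla_jg+\nabla_jg\circ\mathbf w_j). \tag{2.13}$$
Moreover, $m_jD\mathbf w_j$ is the right side of (2.3) with its products symmetrized. The Lorentz force does not contribute to $DK$, because by (2.12) and (2.10)
$$e_{\alpha\beta\gamma}\,w_\alpha\circ(w_\beta\circ B_\gamma)=\tfrac18e_{\alpha\beta\gamma}[[w_\alpha,w_\beta],B_\gamma]=0 .$$
The terms $\nabla_jV\circ\mathbf w_j$ cancel, and we are left with
$$DK=-\sum_jm_jw_{j\alpha}\circ(\dot u_\alpha+w_{j\beta}\circ\partial_\beta u_\alpha)+\sum_{j<k}(\mathbf u_j-\mathbf u_k)\cdot\nabla V_{jk}. \tag{2.14}$$
This vanishes for $\epsilon=0$, as the exact map of Ref. 1 requires.

**Lemma 1.** $\|K(t)^p\Psi_t\|\le e^{C\epsilon t}\|K(0)^p\Psi_0\|$. *In class (S) this holds for every integer $p\ge1$.*

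*Proof.* The last sum in (2.14) is at most $C\epsilon\Theta$, and $\|\Theta\psi\|\le C\|\psi\|_1$. In class (S), $DK=O_2(\epsilon)$, and hence $DK^p=O_{2p}(\epsilon)$. In both classes, therefore, $Z=U^*(DK^p)K^{-p}U$ is strongly continuous with $\|Z\|\le C\epsilon$.

Differentiating matrix elements of $Y=U^*K^{-p}U$ between vectors of $\mathcal H^2$ gives $\dot Y=-YZ$. Let $W$ solve $\dot W=ZW$ with $W(0)=1$. Then $YW=K(0)^{-p}$, so $\Psi_t=K(t)^{-p}UWK(0)^p\Psi_0$. Since $\|W\|\le e^{C\epsilon t}$, the lemma follows. ∎

## III. DERIVATION OF THE DRIFT LAW

A pair force moves two guiding centers in opposite directions, by amounts inversely proportional to the charges. We need test functions that do not feel this motion for nearby pairs. Let $I=(j,\mu)$ index the components $a_j^\mu$, and let subscripts on $F$ denote derivatives in these variables. Repeated indices are summed.

**Lemma 2.** *Suppose there is no neutral subsystem. For every $f$ as in (2.6) and every $L\ge1$, there is a smooth bounded $F$ such that*
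$$|F-f|\le CL,\qquad|\nabla^lF|\le C_lL^{1-l}\quad(l\ge1), \tag{3.1}$$
$$q_j^{-1}F_{j\mu}=q_k^{-1}F_{k\mu}\quad\text{whenever }|a_j-a_k|<L. \tag{3.2}$$

The proof is in the Appendix. Now define the slow vectors $\mathbf n^\mu=\mathbf B\times\nabla\ell^\mu/B^2$ and the operators
$$s^I=\nabla\ell^\mu(\mathbf r_j,t)\circ\mathbf w_j,\qquad \eta^I=\frac{m_j}{q_j}\,\mathbf n^\mu(\mathbf r_j,t)\circ\mathbf w_j, \tag{3.3}$$
with scalar products understood. To first order in the cyclotron radius, $a^I+\eta^I$ is the label of the guiding center.

Split $D=D_0+i[V,\cdot\,]$. By (2.2), (2.12) and (2.13), every smooth function $F$ of the labels satisfies
$$D_0F(a)=s^I\circ F_I(a). \tag{3.4}$$
Since $\mathbf B\cdot\nabla\ell=0$, we have $\mathbf n^\mu\cdot(\mathbf w\times\mathbf B)=-\mathbf w\cdot\nabla\ell^\mu$. Equation (2.3) then yields
$$D_0\eta^I=-s^I+O_2(\epsilon),\qquad i[V,\eta^I]=h^I\equiv-q_j^{-1}\mathbf n^\mu(\mathbf r_j,t)\cdot\nabla_jV. \tag{3.5}$$

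*Proof of Theorem 1.* Take $F$ from Lemma 2 and put $J_IZ=\eta^I\circ Z$. Our nearly conserved observable is the symmetrized Taylor polynomial
$$\mathcal F=\sum_{l=0}^n\frac1{l!}J_{I_1}\cdots J_{I_l}F_{I_1\dots I_l}(a). \tag{3.6}$$
By (3.1) and (2.11),
$$|\langle\mathcal F\rangle-\langle f(a)\rangle|\le CL\|\Psi\|_{2p}^2. \tag{3.7}$$

We first compute $D_0\mathcal F$. Let
$$S_l=J_{I_1}\cdots J_{I_l}\big(s^I\circ F_{I_1\dots I_lI}\big).$$
By (2.10), $[\eta^I,s^{I'}]$ is a slow function plus $O_1(\epsilon)$. Hence, by (2.12), the operation $s^{I'}\circ$ can be moved past any $J_I$ with an error of order $\epsilon$. Equations (3.4) and (3.5) therefore give
$$D_0\big(J_{I_1}\cdots J_{I_l}F_{I_1\dots I_l}\big)=S_l-lS_{l-1}+O_{l+1}(\epsilon).$$
The sum over $l$ telescopes:
$$D_0\mathcal F=\frac{S_n}{n!}+O_{n+1}(\epsilon)=O_{n+1}(L^{-n}+\epsilon). \tag{3.8}$$

We turn to the interaction. Let $\tilde F$ be $F$ or any of its derivatives. It obeys (3.2) and has a bounded gradient. Collecting the two contributions of each pair,
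$$h^I\tilde F_I=-\sum_{j<k}\Big\{\Big(\frac{\tilde F_{j\mu}}{q_j}-\frac{\tilde F_{k\mu}}{q_k}\Big)\mathbf n^\mu(\mathbf r_j)+\frac{\tilde F_{k\mu}}{q_k}\big[\mathbf n^\mu(\mathbf r_j)-\mathbf n^\mu(\mathbf r_k)\big]\Big\}\cdot\nabla V_{jk}. \tag{3.9}$$
The first term in braces vanishes unless $|a_j-a_k|\ge L$, which forces $r_{jk}\ge cL$. The second is at most $C\epsilon r_{jk}$. Thus
$$|h^I\tilde F_I|\le C(L^{-1-\sigma}+\epsilon\Theta). \tag{3.10}$$

In class (C), the first identity in (2.12) gives exactly
$$i[V,\mathcal F]=h^IF_I+\eta^{I'}\circ(h^IF_{II'}).$$
By (3.10) and Hardy's inequality, its expectation is at most $C(L^{-1-\sigma}+\epsilon)\|\Psi\|_1^2$.

In class (S), $i[V,\mathcal F]$ is a sum of terms of (3.6) with one $\eta^I$ replaced by $h^I$. Move all factors $w$ to the right. Each coefficient, and each of its derivatives, is then a sum of bounded functions times contractions $(\partial h^I)\tilde F_I$, where $\partial$ is a spatial derivative of some order. Terms in which $\mathbf n^\mu$ is differentiated are $O(\epsilon)$. The others have the form (3.9), with $V_{jk}$ replaced by one of its derivatives, and obey the same bound. Hence $i[V,\mathcal F]=O_{n-1}(L^{-1-\sigma}+\epsilon)$.

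We may differentiate $\langle\mathcal F\rangle_t$ in time. In class (C), $\mathcal F$ is of second order and $\Psi_t\in\mathcal H^2$. In class (S), we first take $\Psi_0\in C_c^\infty$ and extend the final bound by density. Since $n\ge1+\sigma$, the estimates above and Lemma 1 give
$$\Big|\frac d{dt}\langle\mathcal F\rangle_t\Big|\le C(L^{-1-\sigma}+\epsilon)\|K(0)^p\Psi_0\|^2 .$$
Integrating and using (3.7) at both ends,
$$\Delta(t)\le C\big(L+tL^{-1-\sigma}+\epsilon t\big)\|K(0)^p\Psi_0\|^2. \tag{3.11}$$
The choice $L=(1+t)^{1/(2+\sigma)}$ proves (2.7). ∎

*Proof of Theorem 2.* By (2.14) and (2.8), $|d\langle K\rangle/dt|\le C\epsilon\langle K\rangle$, so $\langle K\rangle_t\le C\langle K\rangle_0$. Let $g_L$ be $g$ mollified on the scale $L\ge1$. Take $F=\sum_jq_jg_L(a_j)$, and truncate (3.6) at $l=1$.

As in (3.8), $D_0\mathcal F$ is a sum of $N$ one-particle operators of type $O_2(L^{-1}+\epsilon)$. Also,
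$$i[V,\mathcal F]=-\sum_{j<k}[\mathbf b(\mathbf r_j)-\mathbf b(\mathbf r_k)]\cdot\nabla V_{jk},\qquad \mathbf b=(\partial_\mu g_L)(\ell)\,\mathbf n^\mu .$$
Since $|\nabla\mathbf b|\le C(L^{-1}+\epsilon)$, this is at most $C(L^{-1}+\epsilon)\Theta$. Finally, $\langle\mathcal F\rangle$ differs from $\sum_jq_j\langle g(a_j)\rangle$ by at most $CL\langle N+\sum_j\mathbf w_j^2\rangle$.

By (2.8), the left side of (2.9) is therefore at most $C(L+t/L+\epsilon t)\langle K\rangle_0$. We take $L=(1+t)^{1/2}$. ∎

## IV. APPLICATION TO COULOMB SYSTEMS

Consider $N\ge2$ distinguishable particles in constant fields, with $\ell=(\mathbf r-\mathbf ut)_\perp$ and
$$V_{jk}=q_jq_k(r^2+r_0^2)^{-1/2}.$$
We take $r_0=0$ in space and a finite layer thickness $r_0>0$ in the plane. Let $\mathcal D(t)$ be the supremum of $\Delta(t')$ over $t'\le t$ and over states with $\|K\Psi_0\|\le\Lambda$.

**Theorem 3.** *For sufficiently large $\Lambda$ and all large $t$:*

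(a) *If there is a neutral subsystem, then $ct\le\mathcal D(t)\le Ct$.*

(b) *If there is none, and the system is planar or contains charges of both signs, then $ct^{1/3}\le\mathcal D(t)\le Ct^{1/3}$.*

The upper bounds follow from Theorem 1 in case (b), and from the bound on the velocities in case (a). For the lower bounds, the map of Ref. 1 lets us set $\mathbf E=0$ and $\mathbf B=B\hat{\mathbf z}$ with $B>0$.

It suffices to treat a subsystem. Indeed, put the other particles in fixed wave packets and magnetically translate these far from the subsystem and from one another. The norm $\|K\Psi_0\|$ stays bounded. The interactions involving these particles tend to zero strongly on $\mathcal H^2$. By Duhamel's formula, the evolution up to any fixed time tends to the decoupled one.

*Proof of (b).* Take two particles, with $q_1q_2<0$ in the spatial case. Define
$$\boldsymbol\xi_j=\frac{m_j\mathbf v_j\times\mathbf B}{q_jB^2},\qquad \boldsymbol\rho=(\mathbf r_1-\mathbf r_2)_\perp,\qquad \mathbf R=\boldsymbol\rho+\boldsymbol\xi_1-\boldsymbol\xi_2 .$$
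Then $[\xi_{jx},\xi_{jy}]=i/(q_jB)$ and $[R_x,R_y]=-i/(q_*B)$, where $q_*^{-1}=q_1^{-1}+q_2^{-1}\ne0$. The vectors $\mathbf R,\boldsymbol\xi_1,\boldsymbol\xi_2$ describe three independent oscillators, with occupation numbers $n_0,n_1,n_2$. In particular, $\mathbf R^2=(2n_0+1)/(|q_*|B)$.

Put $\hat n=n_1+n_2$, and measure energies from the sum of the two lowest Landau levels. Then $H\ge\omega\hat n+V$, where $\omega$ is the smaller cyclotron frequency. The integer
$$\mathcal N=n_0-\sum_{j=1,2}\operatorname{sgn}(q_*q_j)\,n_j$$
generates a common rotation of the three vectors, and so commutes with $H$. Multiplication by $\rho_x\pm i\rho_y$ shifts it by one unit. Let $e(k)$ be the infimum of $H$ in the sector $\mathcal N=k$, and put $d^2=(2k+1)/(|q_*|B)$, with $k$ large.

In this sector $|n_0-k|\le\hat n$, and we claim that
$$\|(\rho-d)\psi\|^2\le C\langle\psi,(\hat n+1)\psi\rangle. \tag{4.1}$$
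To see this, split $\psi$ into its parts with $\hat n\le k$ and $\hat n>k$, and put $\boldsymbol\xi=\boldsymbol\xi_1-\boldsymbol\xi_2$. On the first part, the identity
$$\rho^2-d^2=(\mathbf R^2-d^2)-2\mathbf R\cdot\boldsymbol\xi+\boldsymbol\xi^2$$
gives $\|(\rho^2-d^2)\psi\|\le Cd\|(\hat n+1)^{1/2}\psi\|$, and $|\rho-d|\le|\rho^2-d^2|/d$. On the second part, both $\|\rho\psi\|$ and $d\|\psi\|$ are at most $C\|\hat n^{1/2}\psi\|$. This proves (4.1).

Since $d|V|\le|q_1q_2|+|V|\,|\rho-d|$, it follows that
$$\langle|V|\rangle\le C\langle K\rangle/d. \tag{4.2}$$

Now take a trial state with $\hat n=0$ and $n_0=k$. In space, confine it to $|z_j|\le d$ at a kinetic cost $C/d^2$. With (4.2), this gives $e(k)\le C/d$. Applying (4.2) to near-minimizers then gives $e(k)\ge-C/d$.

Jensen's inequality gives $\langle(r^2+r_0^2)^{-1/2}\rangle\ge(\langle r^2\rangle+r_0^2)^{-1/2}$. For attraction, the trial state thus yields $e(k)\le-c/d$. For repulsion in the plane, every state in the sector obeys
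$$\langle H\rangle\ge\omega\langle\hat n\rangle+c(k+\langle\hat n\rangle+1)^{-1/2}\ge c'/d .$$
In both cases,
$$ck^{-1/2}\le|e(k)|\le Ck^{-1/2}. \tag{4.3}$$

For a fixed large integer $\Gamma$, (4.3) implies $|e(k)-e(\Gamma k)|\ge ck^{-1/2}/2$. Hence two adjacent sectors between $k$ and $\Gamma k$ have infima $e_-$ and $e_+=e_-+\Omega$ with
$$\Omega\ge c'k^{-3/2}. \tag{4.4}$$

Choose a unit vector $\phi$ in the sector with infimum $e_-$, with spectral support in $[e_-,e_-+\delta]$. Let $\zeta=\rho_x\pm i\rho_y$ map this sector into the other one, and put $\chi=\zeta\phi/\|\zeta\phi\|$. By (4.1), $\|\zeta\phi\|\ge c\sqrt k$ and $\|\zeta K\phi\|\le C\sqrt k$. Since $[K,\zeta]=O_1(1)$, we get $\|K\chi\|\le C$.

For $\Psi_0=(\phi+\chi)/\sqrt2$, the selection rule and (4.1) give
$$\langle\rho_x\rangle_t=\tfrac12\|\zeta\phi\|\,\big\langle\chi,\cos[(H-e_-)t]\,\chi\big\rangle+O(\sqrt k\,\delta t). \tag{4.5}$$
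On the spectral support of $\chi$ we have $H-e_-\ge\Omega$. The average of the matrix element in (4.5) over $0\le t\le2/\Omega$ is therefore at most $1/2$, whereas its initial value is 1.

Taking $\delta$ small, we find a time $t\le Ck^{3/2}$ at which $\langle\rho_x\rangle$ has changed by at least $c\sqrt k$. Truncations of $\rho_x/\sqrt2$ are admissible in (2.6). Thus $\mathcal D(Ck^{3/2})\ge c\sqrt k$ for all large $k$, which proves (b). ∎

The same argument shows that the exponent in Theorem 1 is optimal for every $\sigma>0$. Take $V=(1+r^2)^{-\sigma/2}$ in the plane. Jensen's inequality gives $e(k)\ge cd^{-\sigma}$. The trial state obeys $\|(\rho^2-d^2)^l\psi\|\le C_ld^l$ for all $l$, so Chebyshev's inequality gives $e(k)\le Cd^{-\sigma}$. Hence $\Omega\ge ck^{-1-\sigma/2}$, while $[K^p,\zeta]=O_{2p-1}(1)$ keeps $\|K^p\Psi_0\|$ bounded. A displacement $c\sqrt k$ thus occurs within a time $Ck^{1+\sigma/2}$.

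*Proof of (a).* Let $S$ be a minimal neutral subsystem, with total mass $M$, and let $X$ be the $x$-coordinate of its center of mass. In the gauge $\mathbf A=-By\hat{\mathbf x}$, the pseudomomentum $\Pi=\sum_jp_{jx}$ is conserved [13], and
$$M\dot X=\Pi+B\sum_jq_jy_j. \tag{4.6}$$
Let $e(P)$ now denote the infimum of $H$ in the fiber $\Pi=P$. The fiber Hamiltonian minus $P^2/2M$ is affine in $P$. Thus $e(P)-P^2/2M$ is concave, and $e$ is locally Lipschitz. We first show that $e$ is not constant, by a binding argument of Zhislin's type [14].

For a set $G$ of particles, let $\mathcal E(G)$ be the infimum of its Hamiltonian $H_G$. Let $\Sigma(G)$ be the minimum of $\mathcal E(G_1)+\mathcal E(G_2)$ over splittings into two nonempty parts. Separating the parts shows that $\mathcal E(G)\le\Sigma(G)$. The IMS formula with a Ruelle–Simon partition of unity [14] gives, for large $L$,
$$H_G\ge \vartheta H_G\vartheta+(\Sigma(G)-C/L)(1-\vartheta^2)-C/L^2. \tag{4.7}$$
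Here $0\le\vartheta\le1$ depends only on relative positions and vanishes on configurations of diameter greater than $L$.

For $G=S$, (4.7) holds in each fiber. By neutrality, $|\sum_jq_jy_j|\le CL$ on the support of $\vartheta$. Since $H_S\ge\frac14M\dot X^2-C$, (4.6) and (4.7) imply
$$\liminf_{P\to\infty}e(P)\ge\Sigma(S). \tag{4.8}$$

Next, choose a partition of $S$ into as many blocks $G$ as possible subject to $\sum\mathcal E(G)=\Sigma(S)$. It has at least two blocks. Each block is a single particle or satisfies $\mathcal E(G)<\Sigma(G)$, since otherwise it could be split.

By (4.7), each block then has states of diameter at most $L$ and energy at most $\mathcal E(G)+C/L^2$. Localizing one of its particles costs a further $C/L^2$. A magnetic translation places the result in any prescribed ball of radius $2L$.

By minimality of $S$ every block is charged, so two blocks have charges of opposite sign. Put these two a distance $\Gamma L$ apart, with $\Gamma$ a large constant, and put the others much farther away. For large $L$,
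$$\inf e=\mathcal E(S)\le\Sigma(S)+C/L^2-c/L<\Sigma(S).$$
Together with (4.8), this gives a point $P_0$ at which $v\equiv e'(P_0)>0$.

Fix $\kappa>0$ so small that $e(P_0+\kappa)-e(P_0)-\kappa^2/2M\ge\frac34v\kappa$. Choose $\Psi_0$ in the joint spectral subspace $|\Pi-P_0|\le\delta$, $H\le e(P_0)+\delta$. This subspace is nontrivial by continuity of $e$, and it is invariant in time.

The Galilean boost $e^{i\kappa X}$ raises $\Pi$ by $\kappa$ and adds $\kappa\langle\dot X\rangle+\kappa^2/2M$ to the mean energy. Applying it to $\Psi_t$ gives
$$e(P_0)+\delta+\kappa\langle\dot X\rangle_t+\frac{\kappa^2}{2M}\ge\inf_{|P-P_0|\le\delta}e(P+\kappa).$$
For small $\delta$, this means $\langle\dot X\rangle_t\ge v/2$ at all times. Taking $f=L\tanh(X/L)$ in (2.6) and letting $L\to\infty$, we obtain $\Delta(t)\ge vt/2$. ∎

## V. DISCUSSION AND SUMMARY

The Hall drift does not require the exact Galilean map of Ref. 1. A local boost suffices for slowly varying perpendicular fields and arbitrary charge-to-mass ratios. Whether the individual particles follow the drift is decided by the charges of the subsystems. In the Coulomb systems of Theorem 3, the worst-case error is of order $t^{1/3}$ without a neutral subsystem and of order $t$ with one.

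The charge density follows the drift in either case. For the repulsive forces described after Theorem 2, and with $\langle K\rangle_0=O(N)$, the error per particle on the scale $1/\epsilon$ is $O(\epsilon^{1/2})$. No assumption of local equilibrium or of weak coupling enters.

Some points remain unsettled. The constant in Theorem 1 depends on $N$, and we do not claim that the exponent in Theorem 2 is optimal. The state realizing the lower bound in Theorem 3(b) depends on the time considered. For charges of one sign in space, which can escape one another along the field, we have proved only the upper bound.

## APPENDIX: TEST FUNCTIONS ADAPTED TO ALL CLUSTERINGS

We prove Lemma 2. For a partition $\mathcal A$ of the particles, let $\pi_{\mathcal A}a$ be obtained by replacing each $a_j$ with the center of charge $\sum q_ka_k/\sum q_k$ of its block. This is the only place where the absence of neutral subsystems is used in Theorem 1.

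Put $a^{\mathcal A}=a-\pi_{\mathcal A}a$ and $Y^{\mathcal A}=\ker\pi_{\mathcal A}$. Let $\mathcal A\vee\mathcal B$ be the finest partition coarser than both $\mathcal A$ and $\mathcal B$. Then
$$Y^{\mathcal A}+Y^{\mathcal B}\subset Y^{\mathcal A\vee\mathcal B},\qquad|a^{\mathcal A\vee\mathcal B}|\le C\big(|a^{\mathcal A}|+|a^{\mathcal B}|\big). \tag{A.1}$$
The inequality holds because the linear map on the left vanishes whenever both maps on the right do.

List all partitions, except the one into single particles, as $\mathcal A_1,\dots,\mathcal A_{\bar m}$, with coarser partitions after finer ones. Let $0\le\theta\le1$ be smooth, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Define
$$G_m(a)=a-\theta\big(|a^{\mathcal A_m}|/\lambda_m\big)\,a^{\mathcal A_m},\qquad G=G_{\bar m}\cdots G_1, \tag{A.2}$$
where the product is composition. We take $\lambda_m=2\delta_{m-1}$ and $\delta_m=\Gamma^m\delta_0$, with $\delta_0$ and $\Gamma$ large constants. Then $G(a)-a$ and its derivatives of every order are bounded.

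Suppose $|a_j-a_k|<1$. Let $\tau$ be the vector with entries $1/q_j$ in position $(j,\mu)$, $-1/q_k$ in position $(k,\mu)$, and zero elsewhere. We claim that $dG(a)\tau=0$.

Let $a_{(m)}$ and $\tau_{(m)}$ be the images of $a$ and $\tau$ under $G_m\cdots G_1$ and its differential. We show by induction that either $\tau_{(m)}=0$, or there is a partition $\mathcal B$ with index greater than $m$ such that
$$\tau_{(m)}\in Y^{\mathcal B},\qquad|a_{(m)}^{\mathcal B}|\le\delta_m. \tag{A.3}$$
For $m=0$, take the partition whose only nontrivial block is $\{j,k\}$. Assume (A.3) for $m$, and write $\mathcal A=\mathcal A_{m+1}$. There are three cases.

1. If $\mathcal B=\mathcal A$, then $G_{m+1}=\pi_{\mathcal A}$ near $a_{(m)}$, so $\tau_{(m+1)}=0$.
2. If $\mathcal B\ne\mathcal A$ and $|a_{(m)}^{\mathcal A}|>2\lambda_{m+1}$, then $G_{m+1}$ is the identity near $a_{(m)}$, and the same $\mathcal B$ works.
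3. Otherwise, $\tau_{(m+1)}\in\tau_{(m)}+Y^{\mathcal A}$, and the point moves by at most $4\delta_m$. By (A.1), condition (A.3) holds for $m+1$ with $\mathcal A\vee\mathcal B$, provided $\Gamma$ is large. The index of this partition is at least that of $\mathcal B$, and so exceeds $m+1$.

No index exceeds $\bar m$, so $\tau_{(\bar m)}=0$, as claimed.

Finally, let $f_L$ be $f$ mollified on the scale $L$, and set $F(a)=f_L\big(LG(a/L)\big)$. The chain rule gives (3.1), and the claim gives (3.2). ∎
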